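\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\cf}{{\mathcal F}}
\newcommand{\ct}{{\mathcal T}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\M}{{\mathbb M}}
\newcommand{\N}{{\mathbb N}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\expp}[1]{\mathrm{e}^{#1}}
\newcommand{\lb}{[\![}
\newcommand{\rb}{]\!]}

\begin{document}

\title[Counting records by line-breaking]{Counting records on the Continuum Random Tree by line-breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abraham and Delmas proved that the number of cuts needed to cut down the
subtree of the Brownian tree spanned by $n$ random leaves, divided by
$\sqrt{2n}$, converges a.s.\ to the average time $\Theta$ at which a leaf is
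separated from the root. We give a short proof of this theorem. Its key step
is an exact formula, read off Aldous's line-breaking construction, for the
mean number of cuts added by one more leaf. We also recover the law of
$\Theta$ given the tree.
\end{abstract}

\keywords{continuum random tree, records, random cutting, line-breaking construction}
\subjclass[2020]{60J80, 60C05, 60F15}

\maketitle

\section{Introduction}

Meir and Moon \cite{mm} asked how many steps it takes to destroy a rooted
tree if each step deletes a uniformly chosen edge, together with everything
that this edge separates from the root. For a critical Galton-Watson tree
with offspring variance 1, conditioned to have size $n$, the number of steps
divided by $\sqrt n$ is asymptotically Rayleigh distributed. Panholzer
\cite{pan} found the Rayleigh limit for special offspring laws, and Janson
\cite{jan} proved it in general. Janson also conditioned on the tree. The
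limit is then a random law, which depends on Aldous's continuum random tree
(CRT) $\ct$ and is specified by its moments.

Abraham and Delmas \cite{ad} constructed a random variable with this law. They
cut $\ct$ at the Poisson marks of Aldous and Pitman \cite{ap}, let
$\theta(x)$ be the time at which $x$ is disconnected from the root, and
averaged it with respect to the mass measure:
\[
\Theta=\int_\ct\theta(x)\,m^\ct(dx).
\]
They showed that $\Theta$ has Janson's law given $\ct$, and that it does
count cuts. Namely, let $T_n$ be the subtree spanned by the root and $n$
random leaves, and let $X_n^*$ be the number of cuts made in $T_n$ before its
root edge is hit. Then
\begin{equation}\label{eq:intro}
\lim_{n\to+\infty}\frac{X_n^*}{\sqrt{2n}}=\Theta\qquad\text{a.s.}
\end{equation}
The variable $\Theta$ also occurs as a distance in trees built from the
fragments: see Addario-Berry, Broutin and Holmgren \cite{abh}, Bertoin and
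Miermont \cite{bm}, and \cite{ad2} for L\'evy trees. Hoscheit \cite{hos}
obtained the fluctuations in \eqref{eq:intro}, taking the estimates of
\cite{ad} as input.

The only earlier proof of \eqref{eq:intro} that we know is the original one.
It first replaces $X_n^*$ by the integral of $\theta$ against the length
measure, along a subsequence. It then compares this integral with the
martingale $\E[\Theta\,|\,\cf_n]$, where $\cf_n$ is generated by $T_n$ and
its marks. The comparison requires the Poisson description of the forest
$\ct\setminus T_n$ conditioned on its total mass, the joint Laplace transform
of $\Theta$ and the mass (computed from a superprocess equation), and
estimates on the root edge, where $\theta$ is unbounded.

Our aim is to prove \eqref{eq:intro} without these steps. We keep the
martingale of \cite{ad}, but we compare it with the number $D_n$ of cuts on
the \emph{next} branch $T_{n+1}\setminus T_n$. If $L_n$ denotes the length of
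$T_n$, then the length of this branch has hazard rate $u\mapsto L_n+u$, and a
few lines give (Lemma \ref{lem:drift})
\[
0\le \E[\Theta\,|\,\cf_n]-L_n\,\E[D_n\,|\,\cf_n]\le\frac1{L_n}.
\]
As $L_n\sim\sqrt{2n}$, the next branch carries about $\Theta/\sqrt{2n}$ cuts
on average, and these averages add up to $\Theta\sqrt{2n}$. The errors are
controlled by one observation (Lemma \ref{lem:geom}): the number of cuts that
lie below a given sampled leaf, but not below another one, is geometric with
parameter $1/2$. The growth of $T_n$ branch by branch, the uniform law of the
grafting point and martingale limit theory in $n$ were already used by
Hoscheit \cite{hos} for his central limit theorem. What we add is these two
lemmas and the deduction of \eqref{eq:intro} from them. The only result on
the CRT that we quote is the line-breaking construction, which does not
involve the marks.

Section \ref{sec:crt} fixes the notation and recalls that construction.
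Section \ref{sec:law} computes the law of $\Theta$. Section \ref{sec:cv}
proves \eqref{eq:intro} for every total mass and every quadratic branching
mechanism, as in \cite{ad}.

\section{The Brownian tree and its marks}\label{sec:crt}

\subsection{Real trees}

A continuous function $\zeta:[0,\sigma]\to[0,+\infty)$ that vanishes at $0$
and $\sigma$ codes a compact real tree $\ct$. It is the quotient of
$[0,\sigma]$ by the pseudo-distance
$d(s,t)=\zeta(s)+\zeta(t)-2\min_{[s\wedge t,s\vee t]}\zeta$, rooted at the
class $\emptyset$ of $0$. The mass measure $m^\ct$ is the image of the
Lebesgue measure and has total mass $\sigma$. We write $\lb x,y\rb$ for the
path from $x$ to $y$, with reversed brackets for excluded endpoints. The
length measure $\ell$ gives this path the measure $d(x,y)$. We set
$\ct(x_1,\ldots,x_n)=\bigcup_{i\le n}\lb\emptyset,x_i\rb$.

Fix $\alpha>0$ and let $B_{ex}$ be a normalized Brownian excursion. For
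$r>0$, let $\N^{(r)}$ be the law of the tree coded by
$\sqrt{2r/\alpha}\,B_{ex}(t/r)$, $t\in[0,r]$. The excursion measure for the
branching mechanism $\alpha u^2$ is
\begin{equation}\label{eq:N}
\N=\int_0^{+\infty}\frac{dr}{2\sqrt{\alpha\pi}\,r^{3/2}}\,\N^{(r)}.
\end{equation}
Aldous's CRT is the case $\alpha=1/2$, $r=1$.

\subsection{Marks and records}\label{sec:marks}

Given $\ct$, the marks are the atoms $(x,q)$ of a Poisson measure $M$ on
$\ct\times[0,+\infty)$ with intensity $2\alpha\,\ell(dx)\,dq$. We call $q$
the time of the mark. We write $\M^\ct_\infty$ for the law of $M$ given
$\ct$, and $\N^{(r)}_\infty$ and $\N_\infty$ for the joint distributions of
$(\ct,M)$. Let $\theta(x)$ be the time of the earliest mark on
$\lb\emptyset,x\rb$, and put
\[
\Theta=\int_\ct\theta(x)\,m^\ct(dx),\qquad
Z=\sqrt{\frac{2\alpha}{\sigma}}\;\Theta .
\]
A point $x$ is a \emph{record} if it carries a mark $(x,q)$ and there is no
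mark in $\lb\emptyset,x\lb\,\times[0,q]$. The records are the jump points of
$\theta$. Equivalently, they are the cuts that fall on the part of the tree
still connected to the root.

Under $\N^{(r)}_\infty$, multiply distances by $\sqrt{2\alpha/r}$, masses by
$1/r$ and times by $\sqrt{2\alpha r}$. This yields Aldous's CRT with marks of
intensity $\ell(dx)\,dq$, and changes neither the records nor $Z$. Statements
on records and on $Z$ thus reduce to the case $\alpha=1/2$, $r=1$, in which
$Z=\Theta$. We write $\P$ and $\E$ for probability and expectation in this
case.

\subsection{The line-breaking construction}

Given $(\ct,M)$, let $x_1,x_2,\ldots$ be independent leaves with law
$m^\ct/\sigma$. Set $T_n=\ct(x_1,\ldots,x_n)$ and $L_n=\ell(T_n)$. We regard
$T_n$ as a rooted tree with edge lengths and labelled leaves, so that it
determines $T_1,\ldots,T_{n-1}$. The set $T_{n+1}\setminus T_n$ is a branch
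$\rb v_n,x_{n+1}\rb$, with $v_n\in T_n$ and length $\eta_n=L_{n+1}-L_n$. The
following description is due to Aldous \cite{a1,a3}; see also
\cite[Chapter 7]{pit}.

\begin{theo}[Aldous]\label{theo:line}
Under $\P$, the lengths $L_1<L_2<\cdots$ are the atoms of a Poisson process
on $(0,+\infty)$ with intensity $t\,dt$. Given $T_n$, the variables $v_n$ and
$\eta_n$ are independent, $v_n$ has law $\ell/L_n$ on $T_n$, and
\[
\P(\eta_n>u\,|\,T_n)=S_n(u):=\expp{-L_nu-u^2/2},\qquad u\ge0.
\]
\end{theo}

In particular $L_n^2/2$ is a sum of $n$ independent exponential variables
with mean 1. Hence
\begin{equation}\label{eq:L}
L_n\sim\sqrt{2n}\quad\text{a.s.},\qquad\text{and}\qquad
\E[L_n^{-2}]=\frac1{2(n-1)}\quad\text{for } n\ge2.
\end{equation}

\section{The law of $\Theta$}\label{sec:law}

The next result is \cite[Theorem 3.2]{ad}. We start from the same integral as
in \cite{ad}, and replace the conditioning and the induction used there by a
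single void probability.

\begin{theo}\label{theo:moments}
For every tree $\ct$ as in Section \ref{sec:crt} and every integer $k\ge1$,
\begin{equation}\label{eq:moments}
\M^\ct_\infty[\Theta^k]=\frac{k!}{(2\alpha)^k}\int_{\ct^k}
\frac{m^\ct(dy_1)\cdots m^\ct(dy_k)}{\prod_{i=1}^k\ell(\ct(y_1,\ldots,y_i))}.
\end{equation}
\end{theo}

\begin{proof}
Since $\Theta=\int_0^{+\infty}m^\ct(\theta>q)\,dq$, symmetry gives
\[
\M^\ct_\infty[\Theta^k]=k!\int_{\ct^k}\prod_{i=1}^k m^\ct(dy_i)
\int_{q_1>\cdots>q_k>0}dq_1\cdots dq_k\;
\M^\ct_\infty\big(\theta(y_i)>q_i\text{ for all }i\big).
\]
Put $q_{k+1}=0$. The last event says that the disjoint sets
$\ct(y_1,\ldots,y_i)\times(q_{i+1},q_i]$ contain no mark. Its probability is
$\prod_i\exp\big(-2\alpha(q_i-q_{i+1})\,\ell(\ct(y_1,\ldots,y_i))\big)$.
Integrating each gap $q_i-q_{i+1}$ over $(0,+\infty)$ gives
\eqref{eq:moments}.
\end{proof}

The unconditional law follows by a moment computation that goes back to
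Janson \cite{jan}.

\begin{cor}\label{cor:ray}
Under $\N^{(r)}_\infty$, the variable $Z$ has the Rayleigh law, with tail
$\expp{-t^2/2}$. In particular $\E[\Theta^2]=2$.
\end{cor}

\begin{proof}
We may work under $\P$. By Theorem \ref{theo:line}, $(L_1,\ldots,L_k)$ has
density $t_1\cdots t_k\,\expp{-t_k^2/2}$ on $\{0<t_1<\cdots<t_k\}$. Therefore
\[
\E[\Theta^k]=k!\,\E\Big[\frac1{L_1\cdots L_k}\Big]
=\int_0^{+\infty}k\,t^{k-1}\expp{-t^2/2}\,dt .
\]
These are the moments of the Rayleigh law, and they determine it.
\end{proof}

For Aldous's CRT, the right-hand sides of \eqref{eq:moments} are the moments
that define Janson's limit law. Since $\E[\expp{\Theta}]<+\infty$, they
determine the law of $\Theta$ given $\ct$ almost surely. So the two laws
coincide.

\section{Almost sure convergence}\label{sec:cv}

\subsection{The main theorem}

For $n\ge2$, define $m_n$ by
$\lb\emptyset,m_n\rb=\bigcap_{i\le n}\lb\emptyset,x_i\rb$. Let $X_n^*$ be the
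number of records on $T_n^*=T_n\setminus\lb\emptyset,m_n\lb$. The root edge
is left out because records accumulate at the root.

\begin{theo}[{\cite[Theorem 4.2]{ad}}]\label{theo:main}
Let $\alpha>0$. We have, $\N^{(r)}_\infty$-a.s.\ for every $r>0$, and
$\N_\infty$-a.e.,
\[
\lim_{n\to+\infty}\frac{X_n^*}{\sqrt{2n}}=Z=\sqrt{\frac{2\alpha}{\sigma}}\;\Theta .
\]
\end{theo}

\begin{rem}
The displayed statement in the arXiv version of \cite{ad} writes the limit as
$\sqrt{\alpha/(2r)}\,\Theta=Z$. That constant is a misprint: the definition
of $Z$ in \cite{ad} and the last line of the proof there both give
$\sqrt{2\alpha/r}$.
\end{rem}

By \eqref{eq:N} and the scaling of Section \ref{sec:marks}, it is enough to
work under $\P$, as we do from now on. Almost surely none of the countably
many leaves and branching points of the trees $T_n$ is marked, so endpoints
do not matter when we count records.

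\subsection{Records above a branching point}

For $i\ne j$, let $N_{i,j}$ be the number of records on
$\lb\emptyset,x_j\rb\setminus\lb\emptyset,x_i\rb$.

\begin{lem}\label{lem:geom}
For $i\neq j$ and every integer $k\ge0$, we have $\P(N_{i,j}\ge k)=2^{-k}$.
\end{lem}

\begin{proof}
The leaves are exchangeable given $(\ct,M)$, so we only consider $N_{2,1}$,
the number of records on $\rb v_1,x_1\rb$. We use the classical
stick-breaking description of the records on the segment $T_1$. The earliest
mark on $T_1$ has a uniform position, and it is the highest record. Given
this mark, the later marks below it are still Poisson, so the next record is
uniform on the part below it, and so on. Hence the $k$-th highest record has
height $L_1W_1\cdots W_k$, where $W_1,W_2,\ldots$ are independent and uniform
on $[0,1]$.

This holds conditionally on $\ct$ and on all the leaves, so the sequence
$(W_k)$ is independent of $d(\emptyset,v_1)/L_1$. This ratio is uniform on
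$[0,1]$ by Theorem \ref{theo:line}. Thus
$\P(N_{2,1}\ge k)=\E[W_1\cdots W_k]=2^{-k}$.
\end{proof}

\subsection{Records on a new branch}

Let $\cf_n$ be the $\sigma$-field generated by $T_n$ and the marks on $T_n$.
Let $D_n$ be the number of records on $T_{n+1}\setminus T_n$. It is
$\cf_{n+1}$-measurable.

\begin{lem}\label{lem:drift}
For every $n\ge1$, almost surely,
\[
0\le\E[\Theta\,|\,\cf_n]-L_n\,\E[D_n\,|\,\cf_n]\le\frac1{L_n}.
\]
\end{lem}

\begin{proof}
Given $T_{n+1}$, the marks on $T_n$ and those on the new branch form
independent Poisson measures, and the law of the former depends only on
$T_n$. Hence the law of $(v_n,\eta_n)$ given $\cf_n$ is still that of Theorem
\ref{theo:line}. Moreover, given $\cf_n$ and $(v_n,\eta_n)$, the marks on the
new branch, located by their distance $u$ from $v_n$, are Poisson with
intensity $du\,dq$ on $(0,\eta_n]\times[0,+\infty)$.

Condition first on $\cf_n$ and $(v_n,\eta_n)$. We have $\theta(x_{n+1})>q$ if
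and only if $q<\theta(v_n)$ and $(0,\eta_n]\times[0,q]$ contains no mark.
Likewise, a mark at $(u,q)$ gives a record if and only if $q<\theta(v_n)$ and
$(0,u)\times[0,q]$ contains no mark. By Fubini's theorem and the Mecke formula
\cite[Theorem 4.1]{lp}, the conditional means of $\theta(x_{n+1})$ and $D_n$
are respectively
\[
\int_0^{\theta(v_n)}\expp{-q\eta_n}\,dq
\qquad\text{and}\qquad
\int_0^{\eta_n}du\int_0^{\theta(v_n)}\expp{-qu}\,dq .
\]
To average over $v_n$, set
\[
\varphi_n(u)=\int_{T_n}\frac{\ell(dv)}{L_n}\int_0^{\theta(v)}\expp{-qu}\,dq,
\qquad\text{so that}\qquad 0\le u\,\varphi_n(u)\le1 .
\]
Now average over $\eta_n$, which has tail $S_n(u)$ and density
$(L_n+u)S_n(u)$:
\[
\E[\theta(x_{n+1})\,|\,\cf_n]=\int_0^{+\infty}(L_n+u)\,\varphi_n(u)S_n(u)\,du,
\qquad
\E[D_n\,|\,\cf_n]=\int_0^{+\infty}\varphi_n(u)S_n(u)\,du .
\]
The first quantity equals $\E[\Theta\,|\,\cf_n]$, because $x_{n+1}$ has law
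$m^\ct$ given $(\ct,M,x_1,\ldots,x_n)$. Therefore
\[
\E[\Theta\,|\,\cf_n]=L_n\,\E[D_n\,|\,\cf_n]+\int_0^{+\infty}u\,\varphi_n(u)S_n(u)\,du .
\]
The last integral lies between $0$ and $\int_0^{+\infty}\expp{-L_nu}\,du=1/L_n$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:main}}

The set $T_n^*$ is the disjoint union of $\lb m_n,x_1\rb$ and of the branches
$T_{k+1}\setminus T_k$, $1\le k<n$. Also, $m_n$ is the lowest of the points
where the paths to $x_2,\ldots,x_n$ leave $\lb\emptyset,x_1\rb$. With
$a_k=\E[D_k\,|\,\cf_k]$, we thus have
\begin{equation}\label{eq:dec}
X_n^*=\sum_{k=1}^{n-1}a_k+\sum_{k=1}^{n-1}(D_k-a_k)+\max_{2\le k\le n}N_{k,1}.
\end{equation}

\emph{First term.} By the strong law of large numbers, applied given
$(\ct,M)$, the variable $\Theta$ is the a.s.\ limit of
$n^{-1}\sum_{i\le n}\theta(x_i)$. Up to a null set, it is therefore
measurable with respect to $\bigvee_n\cf_n$, and the martingale convergence
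theorem gives $\E[\Theta\,|\,\cf_k]\to\Theta$ a.s. By Lemma \ref{lem:drift}
and \eqref{eq:L}, we get $\sqrt{2k}\,a_k\to\Theta$ a.s. Since
$\sum_{k<n}(2k)^{-1/2}\sim\sqrt{2n}$, it follows that
\[
\lim_{n\to+\infty}\frac1{\sqrt{2n}}\sum_{k=1}^{n-1}a_k=\Theta\qquad\text{a.s.}
\]

\emph{Second term.} For $k\ge2$, Lemma \ref{lem:drift}, the Cauchy-Schwarz
inequality, Corollary \ref{cor:ray} and \eqref{eq:L} give
$\E[D_k]\le\E[\Theta/L_k]\le(k-1)^{-1/2}$. Moreover $D_k\le N_{1,k+1}$, so
$\sup_{k\ge1}\E[D_k^3]<+\infty$ by Lemma \ref{lem:geom}. Hence
\[
\E[(D_k-a_k)^2]\le\E[D_k^2]\le\E[D_k]^{1/2}\,\E[D_k^3]^{1/2}=O(k^{-1/4}).
\]
As $\sum k^{-5/4}<+\infty$, the martingale $\sum_{k<n}(D_k-a_k)/\sqrt k$ is
bounded in $L^2$ and converges a.s. By Kronecker's lemma, the second term of
\eqref{eq:dec} is a.s.\ $o(\sqrt n)$.

\emph{Third term.} Lemma \ref{lem:geom} gives
$\P(N_{k,1}>2\log_2k)\le k^{-2}$. By the Borel-Cantelli lemma, the third term
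of \eqref{eq:dec} is a.s.\ $O(\log n)$.

Dividing \eqref{eq:dec} by $\sqrt{2n}$ proves the theorem. \qed

\end{document}
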